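\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand{\mtset}{\varnothing}
\newcommand{\aff}[1]{\widetilde{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\hr}{\widetilde{\alpha}}
\newcommand{\aDes}{\widetilde{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\sgn}{sgn}

\title{Affine descents and Gaussian signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dilks, Petersen and Stembridge proved that the $h$-polynomial of the
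reduced Steinberg torus enumerates the elements of a Weyl group by affine
descents, and that its $\gamma$-vector is nonnegative. Their proof of
nonnegativity goes through the classification of root systems. We give a
short, self-contained proof of both results that treats all types at once.
Affine descents are distributed like the negative coordinates of a Gaussian
vector with nonpositive correlations, and we obtain $\gamma$-nonnegativity
for every such vector by an induction that uses only calculus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Overview}
Let $A_{n-1}(t)$ be the polynomial that counts the permutations of
$[n]:=\{1,\dots,n\}$ by their number of descents. Foata and
Sch\"utzenberger~\cite{FoSc} showed that it can be written, with $m=n-1$, as
\[
\sum_{0\le k\le m/2}\gamma_k\,t^k(1+t)^{m-2k},\qquad\gamma_k\ge0.
\]
A polynomial of this form is said to have a \emph{nonnegative
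$\gamma$-vector}. The descent polynomial $W(t)$ of any finite Coxeter group
$W$ has the same property, by case-by-case work of Chow~\cite{Chow} and
Stembridge~\cite{Stem}.

When $W$ is an irreducible Weyl group, one may also count the \emph{affine}
descents of Cellini~\cite{Cellini}, in which the lowest root takes part
alongside the simple roots. Dilks, Petersen and Stembridge~\cite{DPS} proved
two main results about the resulting polynomial $\aff W(t)$. It is the
$h$-polynomial of the reduced Steinberg torus, and this remains true at the
level of flag $h$-vectors (Theorem~\ref{thm:torus} below). Moreover, it has
a nonnegative $\gamma$-vector (Theorem~\ref{thm:gamma}).

Nearly all of the difficulty lies in the second result. The proof
in~\cite{DPS} reduces types $A$ and $C$ to the classical Eulerian
polynomials, develops weighted peak expansions for types $B$ and $D$, and
settles the five exceptional types by computation. Its authors ask for a
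case-free argument. The result also follows from the real-rootedness of
$\aff W(t)$, whose last cases were proved by Savage and Visontai~\cite{SV}
and by Yang and Zhang~\cite{YZ}, but that route depends on the classification
too. For $W(t)$, the problem of avoiding the classification is recorded in
Section~2.1.3 of~\cite{Ath}. One solution is furnished by Choi's recent proof
of Gal's conjecture~\cite{Choi}, which rests on a vanishing theorem for
$\ell^2$-Betti numbers. Gal's conjecture concerns flag simplicial spheres,
however, and its statement does not cover the Steinberg torus.

The proof given here uses a single property of the simple roots and the
lowest root: no two of them form an acute angle. Their inner products
$X_0,\dots,X_n$ with a standard Gaussian vector are therefore nonpositively
correlated. A change of variable turns $\aff W(t)$ into
\[
Q(z)=\E\prod_j(1+z\sgn X_j),
\]
and the claim becomes that $Q$ has nonnegative coefficients as a polynomial
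in $1-z^2$. We show that $-Q'(z)/z$ is a nonnegative mixture of polynomials
of the same kind, each involving two fewer random variables. Since
$Q(1)\ge0$, the claim follows by induction. The smaller Gaussian vectors need
not come from root systems, so it is the passage to the more general
statement that makes the induction possible.

The tools are classical. We use Plackett's identity~\cite{Plackett}, which is
the Gaussian counterpart of Schl\"afli's formula for the variation of the
volume of a spherical simplex, and we integrate it along a segment of
covariance matrices, as Plackett and Slepian~\cite{Slepian} do. An earlier
use of angle conditions in this subject is due to Leung and Reiner~\cite{LR},
who obtained the sign of the last $\gamma$-coefficient for certain simple
polytopes by means of toric geometry. To our knowledge, the
recursion~\eqref{eq:rec} for $Q'$ and its application to $\gamma$-vectors
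are new.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and describes affine descents in
terms of a random vector. Section~\ref{sec:affE} computes the flag $h$-vector
of the torus. In Section~\ref{sec:gamma} we reduce $\gamma$-nonnegativity to
a statement about Gaussian vectors, which is proved in
Section~\ref{sec:gauss}. The last two sections are independent of
Section~\ref{sec:affE}, and no result of~\cite{DPS} is assumed anywhere.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite and affine Weyl groups}\label{sec:weyl}
Our notation is that of~\cite{DPS}. The textbook facts about chambers and
alcoves recalled here can be found in Chapters~1 and~4 of~\cite{Hum}.

Let $\Phi$ be an irreducible crystallographic root system spanning a
Euclidean space $V$, with simple roots $\alpha_1,\dots,\alpha_n$, highest
root $\hr$, and Weyl group $W$. Put $\alpha_0:=-\hr$ and
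$[0,n]:=\{0,1,\dots,n\}$, and write $J^c:=[0,n]\setminus J$. Then
\begin{equation}\label{eq:obtuse}
\br{\alpha_i,\alpha_j}\le0\qquad(0\le i<j\le n).
\end{equation}
For $i>0$ this is a basic property of simple roots. For $i=0$ it holds
because otherwise the reflection along $\alpha_j$ would carry $\hr$ to a
higher root.

A finite reflection group permutes its chambers simply transitively. The
dominant chamber of $W$ is
$C_\mtset:=\{x\in V:\br{x,\alpha_j}>0\text{ for }j\in[n]\}$, and the sign of
a root is the sign of its inner product with any point of $C_\mtset$.

The hyperplanes $\br{x,\beta}=k$ ($\beta\in\Phi$, $k\in\Z$) cut $V$ into
relatively open simplices, which we call \emph{cells}. Those of full
dimension are the \emph{alcoves}, and the affine Weyl group
$\aff W=W\ltimes\Z\Phi^\vee$ permutes them simply transitively. Set
$a_0(x):=1+\br{x,\alpha_0}$ and $a_j(x):=\br{x,\alpha_j}$ for $j\in[n]$. The
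sets
\[
A_J:=\{x\in V: a_j(x)=0\text{ for }j\in J,\ \ a_j(x)>0\text{ for }j\in J^c\}
\qquad(J\subsetneq[0,n])
\]
are the faces of the fundamental alcove $A_\mtset$. Every cell can be written
as $\mu+wA_J$ with $\mu\in\Z\Phi^\vee$ and $w\in W$. The cell determines $J$,
and $J^c$ is called its \emph{color-set}.

For $J\subsetneq[0,n]$, let $W_J$ be the subgroup of $W$ generated by the
reflections along the roots $\alpha_j$ $(j\in J)$. It is standard that
\begin{equation}\label{eq:KJ}
K_J:=\{x\in V:\br{x,\alpha_j}>0\text{ for }j\in J\}
\quad\text{is a chamber of }W_J.
\end{equation}
(Near a point $y\in A_J$, the alcove $A_\mtset$ coincides with $y+K_J$. Each
root $\beta$ of $W_J$ is an integer combination of the $\alpha_j$
$(j\in J)$, so $\br{y,\beta}\in\Z$, and $y+\beta^\perp$ misses $A_\mtset$.
Thus $K_J$ is bounded by mirrors of $W_J$ and is cut by none.)

\subsection{The Steinberg torus and its flag vectors}
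The \emph{Steinberg torus} is the cell complex on $V/\Z\Phi^\vee$ whose faces
are the translation classes of cells. In the \emph{reduced} Steinberg torus,
no empty face is included. For $J\subseteq[0,n]$, let $f_J$ be the number of
its faces with color-set $J$, so that $f_\mtset=0$, and let
\[
h_J:=\sum_{I\subseteq J}(-1)^{|J\setminus I|}f_I.
\]
Its \emph{flag $h$-polynomial} is $\sum_Jh_J\prod_{j\in J}t_j$, and its
ordinary \emph{$h$-polynomial} is $\sum_Jh_Jt^{|J|}$.

\subsection{Affine descents}
The \emph{affine descent set} of $w\in W$ is
\[
\aDes(w):=\{j\in[0,n]:w\alpha_j<0\}.
\]
It is never empty: if $w\alpha_1,\dots,w\alpha_n$ are positive, then so is
$w\hr$. The \emph{affine Eulerian polynomials} are
\[
\aff W(t_0,\dots,t_n):=\sum_{w\in W}\prod_{j\in\aDes(w)}t_j,
\qquad\aff W(t):=\aff W(t,\dots,t).
\]

Now let $\lambda$ be a standard Gaussian random vector in $V$, and put
$X_j:=\br{\lambda,\alpha_j}$. Almost surely there is a unique $w\in W$ with
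$w\lambda\in C_\mtset$. This $w$ is uniformly distributed, because the law of
$\lambda$ is invariant under orthogonal maps. Since
$X_j=\br{w\lambda,w\alpha_j}$, we have $\aDes(w)=\{j:X_j<0\}$, and hence
\begin{equation}\label{eq:random}
\aff W(t_0,\dots,t_n)=|W|\;\E\prod_{j:\,X_j<0}t_j.
\end{equation}

\section{Affine Eulerian polynomials}\label{sec:affE}

The following is Theorem~3.1 of~\cite{DPS}.

\begin{thm}\label{thm:torus}
For every $J\subseteq[0,n]$, the reduced Steinberg torus satisfies
\begin{equation}\label{eq:fh}
f_J=|\{w\in W:\aDes(w)\subseteq J\}|,\qquad
h_J=|\{w\in W:\aDes(w)=J\}|.
\end{equation}
Thus its flag $h$-polynomial is $\aff W(t_0,\dots,t_n)$ and its
$h$-polynomial is $\aff W(t)$. In addition,
\begin{equation}\label{eq:index}
\aff W(t_0,\dots,t_n)=\sum_{J\subsetneq[0,n]}\frac{|W|}{|W_J|}
\prod_{j\in J}(1-t_j)\prod_{j\in J^c}t_j.
\end{equation}
\end{thm}

Replacing $\lambda$ by $-\lambda$ in~\eqref{eq:random}, we obtain the
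generalized Dehn--Sommerville equations.

\begin{cor}
We have $h_J=h_{J^c}$ for every $J\subseteq[0,n]$.
\end{cor}

To prove the theorem, we assign each cell to an alcove by pushing it in a
fixed generic direction. This is a familiar device, for which we claim no
novelty. In the present setting it is the Tits product of a cell with the
dominant chamber, studied by Aguiar and Petersen~\cite{AP}.

\begin{lemma}\label{lem:push}
Each cell with color-set $J$ equals $\mu+wA_{J^c}$ for exactly one pair
$(\mu,w)\in\Z\Phi^\vee\times W$ such that $\aDes(w)\subseteq J$.
\end{lemma}

\begin{proof}
Fix a point $x$ of the cell and a vector $\rho\in C_\mtset$. No root is
orthogonal to $\rho$, so there is exactly one pair $(\mu,w)$ such that the
alcove $\mu+wA_\mtset$ contains $x+\eps\rho$ for all small $\eps>0$. In terms
of $y:=w^{-1}(x-\mu)$, the condition on $(\mu,w)$ is that
\[
a_j(y)+\eps\br{\rho,w\alpha_j}>0
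\qquad\text{for all $j\in[0,n]$ and all small $\eps>0$.}
\]
Equivalently, $a_j(y)\ge0$ for all $j$, with strict inequality for
$j\in\aDes(w)$. This says that the cell containing $x$ is a face of
$\mu+wA_\mtset$ whose color-set contains $\aDes(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Translating a cell changes $\mu$ in Lemma~\ref{lem:push} and leaves $w$
alone. So the translation classes of cells with color-set $J\ne\mtset$
correspond bijectively to the elements $w$ with $\aDes(w)\subseteq J$. For
$J=\mtset$ both sets are empty. This gives the formula for $f_J$, and
M\"obius inversion gives the formula for $h_J$.

The product in~\eqref{eq:random} is almost surely equal to
$\prod_{j=0}^n\bigl(t_j+(1-t_j)\mathbf 1_{X_j>0}\bigr)$. Expanding it, we
find that
\[
\aff W(t_0,\dots,t_n)=|W|\sum_{J\subseteq[0,n]}
\Prob(X_j>0\text{ for all }j\in J)\prod_{j\in J}(1-t_j)\prod_{j\in J^c}t_j.
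\]
The probability is $0$ for $J=[0,n]$, since affine descent sets are nonempty.
For every other $J$ it is $\Prob(\lambda\in K_J)=1/|W_J|$, by~\eqref{eq:KJ}.
This proves~\eqref{eq:index}.
\end{proof}

\section{$\gamma$-vectors and unimodality}\label{sec:gamma}

We come to Theorem~4.2 of~\cite{DPS}.

\begin{thm}\label{thm:gamma}
For every irreducible affine Weyl group, there are numbers $\gamma_k\ge0$
such that
\[
\aff W(t)=\sum_{0\le k\le(n+1)/2}\gamma_k\,t^k(1+t)^{n+1-2k}.
\]
\end{thm}

\begin{proof}
The centered Gaussian vector $(X_0,\dots,X_n)$ has covariances
$\E X_iX_j=\br{\alpha_i,\alpha_j}$. These are positive for $i=j$, and
nonpositive for $i\ne j$ by~\eqref{eq:obtuse}. Hence
Proposition~\ref{prp:gauss} below provides numbers $q_k\ge0$ with
\[
\E\prod_{j=0}^n(1+z\sgn X_j)=\sum_{0\le k\le(n+1)/2}q_k(1-z^2)^k.
\]
Substitute $z=(1-t)/(1+t)$, so that $1+z=2/(1+t)$ and $1-z=2t/(1+t)$. In view
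of~\eqref{eq:random}, the identity becomes
\[
\frac{2^{n+1}}{(1+t)^{n+1}}\cdot\frac{\aff W(t)}{|W|}
=\sum_kq_k\frac{(4t)^k}{(1+t)^{2k}}.
\]
Thus we may take $\gamma_k=2^{2k-n-1}|W|\,q_k$.
\end{proof}

The polynomials $t^k(1+t)^{n+1-2k}$ are symmetric and unimodal about a common
center, which yields the following.

\begin{cor}
The coefficients of $\aff W(t)$ are symmetric and unimodal.
\end{cor}

\begin{rmk}
The derivation of~\eqref{eq:random} is valid for any finite reflection group
and any list of its roots. The proof above therefore applies whenever the
roots on the list have pairwise nonpositive inner products. Taking only the
simple roots, we see that $W(t)$ has a nonnegative $\gamma$-vector for every
finite Coxeter group. Adjoining the antidominant root in types $H_3$ and
$H_4$ gives the same conclusion for the ``fake'' affine Eulerian polynomials
of~\cite{DPS}.
\end{rmk}

\section{Gaussian expansions and $\gamma$-nonnegativity}\label{sec:gauss}

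Root systems play no part in the proofs of this section. Let $\Gamma_m$
denote the set of nonnegative linear combinations of the polynomials
$(1-z^2)^k$ with $0\le k\le m/2$. It is a closed convex cone in a
finite-dimensional vector space.

\begin{prp}\label{prp:gauss}
Let $(X_1,\dots,X_m)$ be a centered Gaussian vector, possibly degenerate,
with $\E X_i^2>0$ for all $i$ and $\E X_iX_j\le0$ for all $i\ne j$. Then
\[
\E\prod_{k=1}^m(1+z\sgn X_k)\in\Gamma_m.
\]
\end{prp}

\subsection{Gaussian densities}
For a positive definite symmetric matrix $G=(g_{ij})$ of order $m$, the
centered Gaussian density with covariance $G$ is
\[
p_G(x)=\frac{e^{-x^TG^{-1}x/2}}{\sqrt{\det(2\pi G)}}
=\frac1{(2\pi)^m}\int_{\R^m}e^{\sqrt{-1}\,\xi^Tx-\xi^TG\xi/2}\,d\xi.
\]
Regarding $g_{ij}=g_{ji}$ as a single variable, we have Plackett's identity
\begin{equation}\label{eq:plackett}
\frac{\partial p_G}{\partial g_{ij}}
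=\frac{\partial^2p_G}{\partial x_i\,\partial x_j}\qquad(i\ne j),
\end{equation}
since both operations multiply the Fourier integrand by $-\xi_i\xi_j$. Define
\[
Q_G(z):=\int_{\R^m}\prod_{k=1}^m(1+z\sgn x_k)\,p_G(x)\,dx,
\]
with the convention that $p_G=Q_G=1$ when $m=0$.

A positive definite symmetric matrix is called a \emph{Stieltjes matrix} if
its off-diagonal entries are nonpositive. We need one well-known property of
these matrices.

\begin{lemma}\label{lem:schur}
If $G$ is a Stieltjes matrix, then the restriction of $p_G$ to the hyperplane
$x_k=0$ is $(2\pi g_{kk})^{-1/2}p_H$, where $H$ is a Stieltjes matrix of
order $m-1$ depending continuously on $G$.
\end{lemma}

\begin{proof}
Deleting row and column $k$ from $G^{-1}$ leaves a positive definite matrix;
call it $H^{-1}$. By block inversion, $H$ is the Schur complement of $g_{kk}$
in $G$. Thus $\det G=g_{kk}\det H$, which gives the formula for the
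restriction, and the entries of $H$ are
\[
g_{ij}-g_{ik}g_{kj}/g_{kk}\qquad(i,j\ne k).
\]
For $i\ne j$ these are nonpositive, since $g_{ij}\le0$ and
$g_{ik}g_{kj}\ge0$.
\end{proof}

\subsection{The recursion}
The next lemma lowers the order of the matrix by two.

\begin{lemma}\label{lem:rec}
Let $G$ be a Stieltjes matrix of order $m\ge2$. There are numbers
$c_{ij}(s)>0$ and Stieltjes matrices $H_{ij}(s)$ of order $m-2$, continuous
in $s\in[0,1]$ and independent of $z$, such that
\begin{equation}\label{eq:rec}
Q_G'(z)=4z\sum_{i=1}^m\sum_{j\ne i}g_{ij}
\int_0^1c_{ij}(s)\,Q_{H_{ij}(s)}(z)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
By the product rule,
\[
Q_G'(z)=\sum_{i=1}^m\int_{\R^m}F_i\,p_G\,dx,\qquad\text{where}\quad
F_i(x):=\sgn x_i\prod_{k\ne i}(1+z\sgn x_k).
\]
Fix $i$, and let $G(s)$ be obtained from $G$ by multiplying the off-diagonal
entries of row and column $i$ by $s$. The matrix $G(0)$ is a direct sum of
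two principal submatrices of $G$, so it is Stieltjes. Hence so is
$G(s)=(1-s)G(0)+sG$ for $0\le s\le1$.

As functions of $x_i$, the density $p_{G(0)}$ is even and $F_i$ is odd.
Therefore $\int F_i\,p_{G(0)}\,dx=0$, and~\eqref{eq:plackett} gives
\[
\int_{\R^m}F_i\,p_G\,dx
=\int_0^1\!\int_{\R^m}F_i\,\frac{\partial p_{G(s)}}{\partial s}\,dx\,ds
=\sum_{j\ne i}g_{ij}\int_0^1\!\int_{\R^m}
F_i\,\frac{\partial^2p_{G(s)}}{\partial x_i\,\partial x_j}\,dx\,ds.
\]
The order of integration is immaterial: $G(s)$ stays in a compact set of
positive definite matrices, so $p_{G(s)}$ and its derivatives have Gaussian
decay, uniformly in $s$.

For a smooth, rapidly decreasing function $\varphi$ on $\R$, splitting the
integral at $0$ shows that
\[
\int_\R(a+b\sgn u)\,\varphi'(u)\,du=-2b\,\varphi(0).
\]
Apply this in the variable $x_i$ with $(a,b)=(0,1)$, and then in the variable
$x_j$ with $(a,b)=(1,z)$. The result is
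\[
\int_{\R^m}F_i\,\frac{\partial^2p_{G(s)}}{\partial x_i\,\partial x_j}\,dx
=4z\int_{\R^{m-2}}\prod_{k\ne i,j}(1+z\sgn x_k)\;
p_{G(s)}\Big|_{x_i=x_j=0}\,dx.
\]
By two applications of Lemma~\ref{lem:schur}, the restricted density equals
$c_{ij}(s)\,p_{H_{ij}(s)}$, with $c_{ij}(s)$ and $H_{ij}(s)$ as in the
statement. So the right side is $4z\,c_{ij}(s)\,Q_{H_{ij}(s)}(z)$, and
summing over $i$ yields~\eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:gauss}]
We first show by induction on $m$ that $Q_G\in\Gamma_m$ for every Stieltjes
matrix $G$ of order $m$. If $m\le1$, then $Q_G=1$. If $m\ge2$, then each
$Q_{H_{ij}(s)}$ in~\eqref{eq:rec} lies in $\Gamma_{m-2}$, and each $g_{ij}$
there is nonpositive. Hence
\[
Q_G'(z)=-z\sum_{0\le k\le(m-2)/2}r_k(1-z^2)^k\qquad\text{with }r_k\ge0.
\]
Integrating from $1$ to $z$, we obtain
\[
Q_G(z)=Q_G(1)+\sum_{0\le k\le(m-2)/2}\frac{r_k}{2k+2}\,(1-z^2)^{k+1}.
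\]
Since $Q_G(1)$ is the integral of a nonnegative function, $Q_G\in\Gamma_m$.

Now let $X$ be as in the proposition, with covariance matrix $G$, and let $Z$
be an independent standard Gaussian vector in $\R^m$. For $\eps>0$, the
covariance $G+\eps^2I$ of $X+\eps Z$ is a Stieltjes matrix, so
\[
\E\prod_{k=1}^m\bigl(1+z\sgn(X_k+\eps Z_k)\bigr)\in\Gamma_m.
\]
Almost surely no $X_k$ vanishes. By bounded convergence, this polynomial
therefore tends coefficientwise to $\E\prod_k(1+z\sgn X_k)$ as $\eps\to0$.
The limit lies in $\Gamma_m$ because $\Gamma_m$ is closed.
\end{proof}

\begin{exm}
Suppose that $m=3$ and that $G$ has unit diagonal. Then $Q_{H_{ij}(s)}=1$ and
$c_{ij}(s)=(2\pi)^{-1}(1-s^2g_{ij}^2)^{-1/2}$, so~\eqref{eq:rec} and
$Q_G(0)=1$ give
\[
Q_G(z)=1+\frac{2z^2}{\pi}\sum_{i<j}\arcsin g_{ij}.
\]
By continuity, this also applies to the Gram matrix of the inward unit
normals of a triangle with angles $\theta_{ij}$. There
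$\arcsin g_{ij}=\theta_{ij}-\pi/2$, and since the angles add up to $\pi$, the
polynomial is $1-z^2$. Hence $\aff W(t)=\frac12|W|\,t(1+t)$ in rank two. For
$A_2$, $C_2$ and $G_2$ we recover $3t+3t^2$, $4t+4t^2$ and $6t+6t^2$, in
agreement with~\cite{DPS}.
\end{exm}

\end{document}
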